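\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\1{\mathbf{1}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fH{\mathfrak{H}}
\def\fL{\mathfrak{L}}
\def\fK{\mathfrak{K}}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\op{\mathrm{op}}
\def\law{\overset{\mathcal L}{\longrightarrow}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title[The scalogram of a subordinated Gaussian process]{The wavelet scalogram of a subordinated Gaussian process for all Hermite ranks and all scales}
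\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 42C40, 62M15; Secondary 60G18, 60H07}
\keywords{Wavelet coefficients; scalogram; long-range dependence; Hermite processes; Wiener chaos}

\begin{abstract}
Let $X$ be a stationary Gaussian sequence with memory parameter $d\in(0,1/2)$. For compactly supported wavelets, we find the asymptotic behavior of the scalogram of $G(X)$ for every function $G$ with $\E[G(X_0)^4]<\infty$. This is exactly the condition for the scalogram to have finite variance. No relation is imposed between $d$, the Hermite rank of $G$, the scale and the number of wavelet coefficients. The centered scalogram is a sum of at most $1/(1-2d)$ Hermite terms, with explicit coefficients, and of an asymptotically independent Gaussian term. This gives the exact rate and all the limit laws. It also shows that, in rank one, the log-regression estimator of the memory parameter keeps its usual Gaussian limit at scales where the reduction principle for the scalogram fails.
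\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The memory parameter of a time series can be read off the growth of its wavelet coefficients across scales \cite{AV}. The resulting estimators are well understood for Gaussian and linear series \cite{MRT,RT}. For non-linear series the picture is less complete. Bardet and Tudor \cite{BT} found a non-Gaussian limit for the Rosenblatt process, and \cite{AHP} contains an empirical study of non-linear functions of Gaussian series. These functions are the subject of this paper.

Let $X=\{X_t\}_{t\in\Z}$ be a centered stationary Gaussian sequence with variance one, covariance $r(t)=\int_{-\pi}^\pi\rme^{\rmi t\lambda}f(\lambda)\,\rmd\lambda$ and spectral density
\begin{equation}\label{e:sdf}
f(\lambda)=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda),\qquad 0<d<1/2\;.
\end{equation}
Here $f^*$ is bounded, and it is continuous and positive at the origin. It may be irregular, or vanish, elsewhere. Throughout,
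\[
D=1-2d\in(0,1)\;.
\]
One observes a series $Y$ whose difference of order $K\geq0$ is
\begin{equation}\label{e:Y}
(\Delta^KY)_t=G(X_t),\qquad G=\sum_{q\geq q_0}\frac{c_q}{q!}H_q,\qquad c_{q_0}\neq0\;,
\end{equation}
where the $H_q$ are the Hermite polynomials and $q_0\geq1$ is the Hermite rank. The scalogram is the mean of $n_j$ squared wavelet coefficients of $Y$ at scale $\gamma_j$. We want its fluctuations when $n_j$ and $\gamma_j$ both diverge.

Clausel, Roueff, Taqqu and Tudor \cite{CRTT14} treated $G=H_{q_0}$ with $q_0D<1$. The limit is Gaussian if $q_0=1$ and Rosenblatt otherwise. In \cite{CRTT13} they exhibited two classes of functions for which the limit depends on the relative growth of $n_j$ and $\gamma_j$, and can be a Hermite variable of higher order. The other classes were left open. Clausel, Roueff and Taqqu \cite{CRT15} then proved a reduction principle: $G$ can be replaced by its first Hermite term if $n_j=o(\gamma_j^{\nu_c})$, for an explicit exponent $\nu_c$. The last two papers assume $q_0D<1$ and
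\begin{equation}\label{e:entire}
c_q=O\big((q!)^d\rme^{-\lambda q}\big)\quad\text{for all }\lambda>0\;.
\end{equation}
Condition \eqref{e:entire} forces $G$ to be an entire function, so it excludes indicators and the absolute value.

Our main theorem covers:
\begin{enumerate}[a)]
\item every $G$ with a finite fourth moment, in place of \eqref{e:entire};
\item every rank and every $d$, including the short memory case $q_0D>1$ and the boundary cases where $1/D$ is an integer;
\item every pair of diverging sequences $(n_j)$ and $(\gamma_j)$.
\end{enumerate}
It also describes the scalogram down to the order $n_j^{-1/2}$, even when the leading term is much larger. This matters for estimation, because the leading term can cancel in the log-regression. In one respect we ask more than \cite{CRTT14}: the support of the filter at scale $\gamma_j$ must have length $O(\gamma_j)$. This holds for the discrete wavelet transform with a compactly supported wavelet.

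The result has a simple interpretation. On a window of length $\gamma_j$, the very low frequencies of $X$ act as a random shift $x$. Let $V_j(x)$ be the mean square of a wavelet coefficient of $G(X+x)$. The long memory of the squared coefficients is carried entirely by the first $\lfloor1/D\rfloor$ derivatives of $V_j$ at $0$, and what is left obeys a central limit theorem.

Several ingredients have antecedents. Derivatives with respect to a shift are the coefficients in the expansions of Ho and Hsing \cite{HH}. Bai and Taqqu \cite{BaiT} controlled arbitrary functionals of growing blocks through canonical correlations, under further conditions on $f^*$. Our Bessel inequality, Lemma~\ref{lem:bessel}, plays a similar part, and it replaces the power counting of \cite{CRTT14,CRTT13,CRT15}. Our fourth moment bound follows Nourdin and Nualart \cite{NN}. Tudor and Viens \cite{TV} obtained a Gaussian limit, for some Hurst indices, after subtracting the leading term from the quadratic variation of the Rosenblatt process. Gaussian limits for modified variations of Hermite processes are proved in \cite{LT}, and a Gaussian--Rosenblatt crossover for filtered Hermite processes appears in \cite{As}.

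Section~\ref{s:wav} contains the assumptions and Section~\ref{s:main} the main results. Sections~\ref{s:multi} and~\ref{s:est} apply them to several scales and to estimation. The scalogram is expanded in Wiener chaos in Section~\ref{s:chaos}. The remainder of the expansion is bounded in Section~\ref{s:bound}, and its limit is found in Section~\ref{s:limit}. Section~\ref{s:proofs} completes the proofs. Appendix~\ref{s:tech} contains three technical lemmas, and Appendix~\ref{s:wiener} states the facts on Wiener chaos that we use.

\section{The wavelet coefficients}\label{s:wav}

As in \cite{RT,CRTT14}, we use $m$ filters at once. For $i=1,\dots,m$, let $h_{i,j}$ be a finitely supported real filter with at least $K$ vanishing moments. Then $h_{i,j}=\Delta^Kh^{(K)}_{i,j}$ for a finitely supported filter $h_{i,j}^{(K)}$. With $a_{i,j}(t)=\gamma_j^{-K}h_{i,j}^{(K)}(-t)$, the wavelet coefficients are
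\begin{equation}\label{e:W}
W_{i,j,k}=\sum_{t}h_{i,j}(\gamma_jk-t)Y_t=\gamma_j^K\sum_ta_{i,j}(t-\gamma_jk)\,G(X_t)\;.
\end{equation}
The scalogram and its mean are
\[
S_{i,j}=\frac1{n_j}\sum_{k=0}^{n_j-1}W_{i,j,k}^2,\qquad\sigma_{i,j}^2=\E[W_{i,j,0}^2]\;.
\]
We omit the index $i$ when $m=1$. We write $\|G\|_p$ for $\|G(X_0)\|_p$.

\medskip
\noindent{\bf Assumptions A}
\begin{enumerate}[(i)]
\item $X$ satisfies \eqref{e:sdf}, and $Y$ satisfies \eqref{e:Y} with $\|G\|_4<\infty$.
\item $(\gamma_j)$ and $(n_j)$ are diverging sequences of positive integers.
\item For some integer $A\geq1$, every $a_{i,j}$ is supported in $[-A\gamma_j,A\gamma_j)$.
\item The step functions $\psi_{i,j}(x)=\gamma_j^{1/2}a_{i,j}(\lfloor\gamma_jx\rfloor)$ converge in $L^2(\R)$ to some $\psi_i\neq0$.
\end{enumerate}

\begin{remark}
Let $\tilde a(\lambda)=\sum_ta(t)\rme^{-\rmi t\lambda}$ and $\hat\psi(u)=\int\psi(x)\rme^{-\rmi ux}\rmd x$. Conditions (W-b) and (W-c) of \cite{CRTT14}, taken without phase factors, imply that $\gamma_j^{-1/2}\tilde a_{i,j}(u/\gamma_j)\1_{|u|\leq\pi\gamma_j}$ converges pointwise and is dominated in $L^2(\R)$. Hence $\hat\psi_{i,j}$ converges pointwise, and the norms converge to the norm of the limit. This gives (iv), provided the limit is not zero. In particular (iii) and (iv) hold in the standard wavelet analysis of \cite{MRT}. Assumption (iii) is the additional one: in \cite{CRTT14} the supports are only required to be finite.
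\end{remark}

\begin{remark}\label{rem:L4}
Suppose only that $\|G\|_2<\infty$. Then $S_{i,j}$ has finite variance if and only if $\|G\|_4<\infty$. Sufficiency is clear. Conversely, suppose that $\sum_ta(t)G(X_t)\in L^4$ and $a(t_0)\neq0$. Conditioning on $X_{t_0}$ shows that
\[
a(t_0)G(X_{t_0})+\sum_{t\neq t_0}a(t)\,\E[G(X_t)\mid X_{t_0}]\in L^4\;.
\]
Since $X$ has a spectral density, $\bar r=\sup_{t\neq0}|r(t)|<1$. If $\|G\|_p<\infty$, hypercontractivity puts the last sum in $L^{p'}$ with $p'=1+(p-1)/\bar r^2$, so that $\|G\|_{\min(4,p')}<\infty$. Starting from $p=2$, we reach $4$ in finitely many steps.
\end{remark}

\section{Main result}\label{s:main}

Let $\theta>0$ be the constant such that $\int\rme^{\rmi xu}|u|^{-2d}\rmd u=\theta|x|^{-D}$.

\begin{definition}\label{d:Z}
For $1\leq\ell<1/D$, let
\[
Z_\ell=\int''_{\R^\ell}\frac{\rme^{\rmi(u_1+\dots+u_\ell)}-1}{\rmi(u_1+\dots+u_\ell)}\,|u_1\cdots u_\ell|^{-d}\;\rmd\widehat W(u_1)\cdots\rmd\widehat W(u_\ell)\;,
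\]
with the same complex white noise $\widehat W$ for all $\ell$. If $\ell=1/D$ is an integer, let $Z_\ell$ be a centered normal variable with variance $2\,\ell!\,\theta^\ell$, independent of $\widehat W$.
\end{definition}

For $\ell<1/D$, $Z_\ell$ is the Hermite process of order $\ell$ at time one \cite{DM,Taq}. Thus $Z_1$ is Gaussian, and $Z_2$ is a Rosenblatt variable when $d>1/4$.

For a centered normal variable $\xi$ with variance $s^2$, write $\wick{\xi^\ell}=s^\ell H_\ell(\xi/s)$. Define
\[
\bar X_{j,k}=\frac1{\gamma_j}\sum_{t=k\gamma_j}^{(k+1)\gamma_j-1}X_t,\qquad U_{\ell,j}=\frac1{n_j}\sum_{k=0}^{n_j-1}\wick{\bar X_{j,k}^\ell}\;.
\]
The variables $U_{\ell,j}$ depend neither on $G$ nor on the filters. Their size is
\[
\eta_{\ell,j}=f^*(0)^{\ell/2}(n_j\gamma_j)^{-\ell D/2}\times
\begin{cases}1&\text{if }\ell D<1,\\ (\log n_j)^{1/2}&\text{if }\ell D=1.\end{cases}
\]
Finally, let
\begin{equation}\label{e:V}
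V_{i,j}(x)=\E\Big[\Big(\sum_ta_{i,j}(t)G(X_t+x)\Big)^2\Big],\qquad v_{\ell,i,j}=V_{i,j}^{(\ell)}(0),\qquad\lambda_{\ell,i,j}=\frac{v_{\ell,i,j}}{\ell!\,v_{0,i,j}}\;.
\end{equation}
The function $V_{i,j}$ is entire by the proof of Proposition~\ref{pro:chaos}, and $\sigma_{i,j}^2=\gamma_j^{2K}v_{0,i,j}$.

\begin{theorem}\label{thm:main}
Under Assumptions A, define $R_{i,j}$ by
\begin{equation}\label{e:main}
\frac{S_{i,j}}{\sigma_{i,j}^2}-1=\sum_{1\leq\ell\leq1/D}\lambda_{\ell,i,j}\,U_{\ell,j}+n_j^{-1/2}R_{i,j}\;.
\end{equation}
Then, as $j\to\infty$, and with convergence of the second moments,
\begin{equation}\label{e:joint}
\Big((R_{i,j})_{i\leq m},\;(U_{\ell,j}/\eta_{\ell,j})_{\ell\leq1/D}\Big)\law\Big(\cN,\;(Z_\ell)_{\ell\leq1/D}\Big)\;,
\end{equation}
where $\cN$ is a centered Gaussian vector independent of $(Z_\ell)$. Its covariance matrix $\Gamma$ is as follows.
\begin{enumerate}[(a)]
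\item If $q_0D\geq1$, then
\begin{equation}\label{e:Gamma}
\Gamma_{i,i'}=2\sum_{k\in\Z}\frac{\varrho_{i,i'}(k)^2}{\varrho_{i,i}(0)\varrho_{i',i'}(0)},\qquad\varrho_{i,i'}(k)=\int\psi_i(x)\psi_{i'}(x-k)\,\rmd x\;.
\end{equation}
\item If $q_0D<1$, then $\Gamma$ is given by \eqref{e:GammaLM} and depends only on $d$, $q_0$ and the $\psi_i$. If $q_0=1$ and all the $\psi_i$ have integral zero, it is given by \eqref{e:Gamma} with $\varrho_{i,i'}(k)$ replaced by $\iint\psi_i(x)\psi_{i'}(y-k)|x-y|^{-D}\rmd x\,\rmd y$.
\end{enumerate}
\end{theorem}

We next compute the coefficients. For the rest of this section we take $m=1$ and assume that the filters have more than $K$ vanishing moments, that is,
\begin{equation}\label{e:vanish}
\sum_ta_j(t)=0\;.
\end{equation}
For $\ell\geq0$ and $p\geq1$, set
\begin{gather*}
\kappa_{p,j}=\sum_{s,t}a_j(s)a_j(t)r(s-t)^p,\qquad b_{\ell,p}=\sum_{k=0}^\ell\binom\ell kc_{p+k}\,c_{p+\ell-k},\\
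C_\ell(t)=\frac{\partial^\ell}{\partial x^\ell}\Cov\big(G(X_0+x),G(X_t+x)\big)\Big|_{x=0}\;.
\end{gather*}

\begin{theorem}\label{thm:coef}
Under Assumptions A and \eqref{e:vanish}, for every $\ell\geq0$,
\begin{equation}\label{e:coef}
v_{\ell,j}=\sum_{1\leq p\leq1/D}\frac{b_{\ell,p}}{p!}\,\kappa_{p,j}+\|\psi\|_2^2\sum_{t\in\Z}\Big(C_\ell(t)-\sum_{1\leq p\leq1/D}\frac{b_{\ell,p}}{p!}r(t)^p\Big)+o(1)\;,
\end{equation}
and the series converges absolutely. Moreover, with $L_p(\psi)=\theta^p\iint\psi(x)\psi(y)|x-y|^{-pD}\rmd x\,\rmd y$,
\begin{equation}\label{e:kappa}
\kappa_{p,j}\sim\begin{cases}
f^*(0)^pL_p(\psi)\,\gamma_j^{1-pD}&\text{if }pD<1,\\
2(\theta f^*(0))^p\|\psi\|_2^2\,\log\gamma_j&\text{if }pD=1,\\
\|\psi\|_2^2\sum_tr(t)^p&\text{if }pD>1,
\end{cases}
\end{equation}
and the three constants are positive.
\end{theorem}

So the order of $v_{\ell,j}$ is set by the first $p\leq1/D$ with $b_{\ell,p}\neq0$. If there is none, $v_{\ell,j}\to\|\psi\|_2^2\sum_tC_\ell(t)$. This limit may vanish, but \eqref{e:main} uses the exact coefficients and is valid whatever cancellations occur.

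\begin{corollary}\label{cor:all}
Under Assumptions A and \eqref{e:vanish}, let $\omega_j^2=n_j^{-1}+\sum_{\ell\leq1/D}\lambda_{\ell,j}^2\eta_{\ell,j}^2$. Then $\Var(S_j/\sigma_j^2)\asymp\omega_j^2$. Along any subsequence on which $n_j^{-1/2}/\omega_j\to\alpha_0$ and $\lambda_{\ell,j}\eta_{\ell,j}/\omega_j\to\alpha_\ell$ for all $\ell$,
\[
\frac1{\omega_j}\Big(\frac{S_j}{\sigma_j^2}-1\Big)\law\alpha_0\,\cN+\sum_{1\leq\ell\leq1/D}\alpha_\ell Z_\ell\;,
\]
and the limit is not degenerate. Let $q_*$ be the least $q\geq2$ with $c_q\neq0$. If $(q_*-1)D\leq1$, then $\alpha_\ell=0$ for all $\ell\geq3$, except possibly for $\ell=q_*-1$ when $c_1\neq0$.
\end{corollary}

Every subsequence has a further subsequence of this kind, so the corollary gives all the limit laws. For Hermite polynomials it reads as follows.

\begin{corollary}\label{cor:herm}
Under Assumptions A and \eqref{e:vanish}, let $G=H_q$ with $q\geq2$. Put $\xi_j=0$ if $d<1/4$, and $\xi_j=q\,n_j^{1/2}\eta_{2,j}\,\kappa_{q-1,j}/\kappa_{q,j}$ if $d\geq1/4$. Let $T_j=n_j^{1/2}(S_j/\sigma_j^2-1)$.
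\begin{enumerate}[(a)]
\item If $\xi_j\to\xi<\infty$, then $T_j\law\cN+\xi Z_2$, the last term being absent if $d<1/4$.
\item If $\xi_j\to\infty$, then $T_j/\xi_j\law Z_2$.
\end{enumerate}
For $d>1/4$, the ratio $\xi_j/n_j^{1/2-D}$ has the following order:
\[
\begin{array}{c|c|c|c|c}
qD<1&qD=1&(q-1)D<1<qD&(q-1)D=1&(q-1)D>1\\ \hline
1&1/\log\gamma_j&\gamma_j^{1-qD}&\gamma_j^{-D}\log\gamma_j&\gamma_j^{-D}
\end{array}
\]
\end{corollary}

These results are proved in Section~\ref{s:proofs}.

\begin{remark}
The first column is the Rosenblatt case of \cite[Theorem~3.1]{CRTT14}, with the constant as restated in \cite[Theorem~3.1]{CRT15}. In the other four columns there is a transition from a Gaussian to a Rosenblatt limit. In particular the scalogram of $H_q(X)$ can have a Rosenblatt limit although $H_q(X)$ has short memory.
\end{remark}

\begin{remark}
Corollary~\ref{cor:all} gives a necessary and sufficient condition for the reduction principle of \cite{CRT15}. If $q_0=1$, the condition is $\lambda_{\ell,j}\eta_{\ell,j}=o(n_j^{-1/2})$ for all $\ell\leq1/D$. If $2\leq q_0<1/D$, it is $\lambda_{1,j}\eta_{1,j}=o(n_j^{-D})$.
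\end{remark}

\begin{remark}
Let $G(x)=\operatorname{sign}(x)$ and $d>1/4$. Then $V_j$ is even, $q_*=3$ and $\lambda_{2,j}\to c_3/c_1=-1$. If $n_j^{1/2-D}\gamma_j^{-D}\to\xi<\infty$, then $n_j^{1/2}(S_j/\sigma_j^2-1)$ converges in law to $\cN-f^*(0)\,\xi Z_2$.
\end{remark}

\section{From multivariate to multiscale asymptotics}\label{s:multi}

Take $\gamma_j=2^j$ and a single sequence of filters $(a_j)$. A sample of size $N$ provides $n_j=2^{-j}N+O(1)$ coefficients at scale $j$. Write $\widehat\sigma_j^2$ for the scalogram. In this section and the next, $p\geq2$ is fixed and $j=j(N)$ satisfies $j\to\infty$ and $N2^{-j}\to\infty$.

For $0\leq u<p$ and $0\leq\nu<2^u$, let $\psi_{(u,\nu)}(x)=2^{u/2}\psi(2^ux-\nu)$. Let $\Gamma$ be the matrix attached to these functions by Theorem~\ref{thm:main}, and set $\widetilde\Gamma_{u,u'}=2^{-u-u'}\sum_{\nu,\nu'}\Gamma_{(u,\nu),(u',\nu')}$.

\begin{theorem}\label{thm:multi}
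Under Assumptions A, for $0\leq u<p$,
\begin{equation}\label{e:multi}
\frac{\widehat\sigma_{j-u}^2}{\sigma_{j-u}^2}-1=\sum_{1\leq\ell\leq1/D}\lambda_{\ell,j-u}\,U_{\ell,j}+n_j^{-1/2}R_j^{(u)}\;,
\end{equation}
and \eqref{e:joint} holds with $(R_j^{(u)})_u$ in place of $(R_{i,j})_i$ and $\widetilde\Gamma$ in place of $\Gamma$.
\end{theorem}

The proof is in Section~\ref{s:proofs}. Note that the same variables $U_{\ell,j}$ serve for all $p$ scales.

\section{Estimation of the long memory parameter}\label{s:est}

The memory parameter of $Y$ is $d_0=K+\max(0,1-q_0D)/2$. Choose weights with $\sum_uw_u=0$ and $\sum_uu\,w_u=-1/(2\log2)$, and let
\[
\widehat d_0=\sum_{u=0}^{p-1}w_u\log\widehat\sigma_{j-u}^2,\qquad d_{0,j}=\sum_{u=0}^{p-1}w_u\log\sigma_{j-u}^2\;.
\]
Only the variation of $\lambda_{\ell,j}$ across scales affects $\widehat d_0$. We measure it by
\[
\Delta_j=\max_{\ell\leq1/D,\;u<p}|\lambda_{\ell,j-u}-\lambda_{\ell,j}|\,\eta_{\ell,j}\;.
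\]

\begin{theorem}\label{thm:est}
Suppose that Assumptions A and \eqref{e:vanish} hold.
\begin{enumerate}[(a)]
\item We have $d_{0,j}\to d_0$, the estimator $\widehat d_0$ is consistent, and
\[
\widehat d_0-d_{0,j}=\sum_{\ell\leq1/D}\Big(\sum_uw_u\lambda_{\ell,j-u}\Big)U_{\ell,j}+n_j^{-1/2}\sum_uw_uR_j^{(u)}+o_P\big(n_j^{-1/2}+\Delta_j\big)\;.
\]
\item Let $q_0=1$ and $\zeta=\min((q_*-1)D,\,2d)$, with $q_*=\infty$ if $G$ is linear. If $n_j=o(\gamma_j^{\zeta/d})$, then
\[
n_j^{1/2}(\widehat d_0-d_{0,j})\law\cN(0,\,w^T\widetilde\Gamma w)\;,
\]
which is the limit obtained for $G(x)=x$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{s:proofs}.

\begin{remark}
By Theorem~\ref{thm:coef}, the non-linearity adds a bias $O(\gamma_j^{-\zeta})$ when $q_0=1$, with an extra logarithm if $q_*D=1$. This bound is $O(n_j^{-1/2})$ only if $n_j=O(\gamma_j^{2\zeta})$, and the condition in (b) then holds because $1/d>2$. For example, let $c_1c_2\neq0$ and $d>1/4$, so that $\zeta=D$. The reduction principle for the scalogram holds if and only if $n_j=o(\gamma_j^{D/(2d)})$. It therefore fails for the balanced choice $n_j\asymp\gamma_j^{2D}$, whereas (b) applies.
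\end{remark}

\section{Chaos expansion of the scalogram}\label{s:chaos}

By \eqref{e:W} we may take $K=0$ in the proofs of Theorems~\ref{thm:main} and~\ref{thm:coef}. We often drop the indices $i$ and $j$, and we write $W_k(G)=\sum_ta(t-\gamma k)G(X_t)$. Constants $C$ never depend on $j$ or $n$. Set
\[
\ell_*=\lfloor1/D\rfloor+1\geq2,\qquad B_\ell(n)=\sum_{k=1}^nk^{-\ell D}\;.
\]
For $0<s<\ell$, one checks at once that
\begin{equation}\label{e:BB}
B_s(n)B_{\ell-s}(n)=o(n)\ \text{ if }\ell D>1,\qquad B_s(n)B_{\ell-s}(n)=O(n)\ \text{ if }\ell D=1\;.
\end{equation}

\subsection{A representation of $X$ at scale $\gamma$}
Let $\fH$ be the completion of the real step functions for the inner product
\[
\langle b,b'\rangle=\int\hat b(u)\overline{\hat b'(u)}\,|u|^{-2d}\rmd u=\theta\iint b(x)b'(y)|x-y|^{-D}\rmd x\,\rmd y\;.
\]
We write $\|\cdot\|$ for the norm of $\fH$ and of its tensor powers, and $I_\ell$ for the multiple integrals over $\fH$. Translation by $1$ is denoted by $\tau$. It is unitary, and it acts on tensors factor by factor. The sequence $k\mapsto\langle b,\tau^kb\rangle$ has spectral density
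\[
\phi_b(\omega)=\sum_{\nu\in\Z}|\hat b(\omega+2\pi\nu)|^2|\omega+2\pi\nu|^{-2d},\qquad|\omega|\leq\pi\;.
\]
Let $\chi=\1_{[0,1)}$ and $\rho(t)=\langle\chi,\tau^t\chi\rangle$. Then $\rho(t)=\theta|t|^{-D}(1+O(t^{-2}))$ and $\rho>0$. Also $\phi_\chi(\omega)\asymp|\omega|^{-2d}$, with equivalence as $\omega\to0$. Put
\[
\chi_t=\chi_{t,\gamma}=\gamma\1_{[t/\gamma,(t+1)/\gamma)}\;.
\]
These functions satisfy $\langle\chi_s,\chi_t\rangle=\gamma^D\rho(s-t)$, $\tau\chi_t=\chi_{t+\gamma}$ and $\gamma^{-1}\sum_{t=0}^{\gamma-1}\chi_t=\chi$.

Let $M=M^{(j)}$ be the operator on $\fH$ which multiplies $\hat b(u)$ by $\widehat M(u/\gamma)$, where
\[
\widehat M(\lambda)=\1_{|\lambda|\leq\pi}\,\frac{|\lambda|^d}{|\hat\chi(\lambda)|}\Big(\frac{f(\lambda)}{f^*(0)}\Big)^{1/2}\;.
\]
This function is real, even and bounded, and it tends to $1$ at the origin. Hence $M$ is self-adjoint, commutes with $\tau$, is bounded uniformly in $j$, and tends strongly to the identity. With $\vartheta^2=f^*(0)\gamma^{-D}$, a change of variable gives $\vartheta^2\langle M\chi_s,M\chi_t\rangle=r(s-t)$. Our statements concern laws only, so for each $j$ we may assume that
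\begin{equation}\label{e:rep}
X_t=\vartheta I_1(M\chi_t),\qquad\text{and then}\qquad\bar X_k=\vartheta I_1(M\tau^k\chi)\;.
\end{equation}

Let $\fL$ be the closure in $\fH$ of the step functions supported in $[-A,A]$. By Lemma~\ref{lem:bessel} below, $\mu(b)=\int b$ is a bounded functional on $\fL$. Let $Pb=\mu(b)\chi$. We abbreviate $M_\ell=M^{\otimes\ell}$, $P_\ell=P^{\otimes\ell}$ and $\mu_\ell=\mu^{\otimes\ell}$. For $h\in\fL^{\otimes\ell}$, define
\[
\Sigma_nh=n^{-1/2}\sum_{k=0}^{n-1}\tau^kh,\qquad
h^\circ=\begin{cases}h-P_\ell h&\text{if }\ell D\leq1,\\ h&\text{if }\ell D>1.\end{cases}
\]

\subsection{The remainder of a local functional}
Let $E$ be a set of integers in $[-A\gamma,A\gamma)$, and let $F=\Psi(X_t,\,t\in E)$ be square integrable. Put $F_k=\Psi(X_{t+k\gamma},\,t\in E)$, and let $v_\ell(F)$ be the $\ell$th derivative of $x\mapsto\E[\Psi(X_t+x,\,t\in E)]$ at $0$. Define the linear map
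\[
\cR(F)=n^{-1/2}\sum_{k=0}^{n-1}\Big(F_k-\E F-\sum_{1\leq\ell\leq1/D}\frac{v_\ell(F)}{\ell!}\,\wick{\bar X_k^\ell}\Big)\;.
\]
The remainder in \eqref{e:main} is $R=\cR(W_0(G)^2)/v_0$.

\begin{proposition}\label{pro:chaos}
There are unique symmetric tensors $h_\ell\in\operatorname{span}(\chi_t,\,t\in E)^{\otimes\ell}$ such that $F=\E F+\sum_{\ell\geq1}I_\ell(M_\ell h_\ell)$. They satisfy
\begin{equation}\label{e:chaos}
\cR(F)=\sum_{\ell\geq1}I_\ell(M_\ell\Sigma_nh_\ell^\circ)\;.
\end{equation}
\end{proposition}

\begin{proof}
Since $f>0$ near the origin, the $X_t$, $t\in E$, are linearly independent. This gives the first claim. It also gives a linear combination $\xi=I_1(y)$ of these variables with $\E[\xi X_t]=1$ for all $t\in E$. By the Gaussian shift formula,
\[
\E[\Psi(X_t+x,\,t\in E)]=\E\big[F\rme^{x\xi-x^2\E[\xi^2]/2}\big]=\E F+\sum_{\ell\geq1}x^\ell\langle M_\ell h_\ell,y^{\otimes\ell}\rangle\;.
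\]
Since $\langle M\chi_t,y\rangle=\vartheta^{-1}=\vartheta^{-1}\mu(\chi_t)$, we get $v_\ell(F)=\ell!\,\vartheta^{-\ell}\mu_\ell(h_\ell)$. By \eqref{e:rep}, this yields
\[
\frac{v_\ell(F)}{\ell!}\,\wick{\bar X_k^\ell}=I_\ell(M_\ell\tau^kP_\ell h_\ell)\;.
\]
The kernels of $F_k$ are $M_\ell\tau^kh_\ell$, and \eqref{e:chaos} follows.
\end{proof}

\section{An upper bound for the $L^2$ norm of the remainder}\label{s:bound}

We say that a closed subspace $\fK$ of $\fH^{\otimes\ell}$ has \emph{Bessel bound} $B=B(n)$ if
\[
\Big\|\sum_{k=0}^{n-1}\tau^kh_k\Big\|^2\leq B\sum_{k=0}^{n-1}\|h_k\|^2\qquad\text{for all }h_0,\dots,h_{n-1}\in\fK\;.
\]
In that case $\fK\otimes\fH^{\otimes s}$ has the same bound, wherever the new factors are placed. To see this, apply $\tau^k$ to the new factors of $h_k$, which preserves the norm, and expand these factors in an orthonormal basis.

\begin{lemma}\label{lem:bessel}
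The functional $\mu$ is bounded on $\fL$. For each $\ell\geq1$, the subspace $\ker\mu_\ell$ of $\fL^{\otimes\ell}$ has Bessel bound $C$, and $\fL^{\otimes\ell}$ has Bessel bound $CB_\ell(n)$. In particular
\begin{equation}\label{e:bessel}
\|\Sigma_nh^\circ\|\leq C\|h\|,\qquad h\in\fL^{\otimes\ell}\;.
\end{equation}
The constants depend only on $\ell$, $d$ and $A$.
\end{lemma}

\begin{proof}
The integral $\int_0^\infty\sin^2(Lu/2)L^{-2-D}\rmd L$ is a constant multiple of $|u|^{1+D}$. By Plancherel's formula there is thus a constant $c>0$ such that, for all step functions $b$,
\begin{equation}\label{e:gag}
\|b\|^2=c\int_0^\infty\|b*\1_{[0,L]}\|_2^2\;L^{-2-D}\,\rmd L\;.
\end{equation}
Let $b$ be supported in $[-A,A]$. For $L>2A$, the function $b*\1_{[0,L]}$ equals $\mu(b)$ on $[A,L-A]$. Hence $|\mu(b)|\leq C\|b\|$.

If $\mu(b)=0$, then $b*\1_{[0,L]}$ vanishes outside $[-A,A]\cup[L-A,L+A]$. Whatever $L$ is, a point lies in at most $4A+2$ integer translates of this set. So, for step functions $b_k\in\fL$ with integral zero,
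\[
\Big\|\sum_k(\tau^kb_k)*\1_{[0,L]}\Big\|_2^2\leq(4A+2)\sum_k\|b_k*\1_{[0,L]}\|_2^2\;.
\]
By \eqref{e:gag} and density, $\ker\mu$ has Bessel bound $4A+2$. Next,
\begin{equation}\label{e:tele}
I-P_\ell=\sum_{s=1}^\ell P^{\otimes(s-1)}\otimes(I-P)\otimes I^{\otimes(\ell-s)}\;.
\end{equation}
This splits any $h\in\ker\mu_\ell$ into $\ell$ tensors of norm at most $C\|h\|$, each with one factor space equal to $\ker\mu$. The bound for $\ker\mu_\ell$ follows. Finally, the line spanned by $\chi^{\otimes\ell}$ has Bessel bound $CB_\ell(n)$, by Schur's test applied to the matrix $(\rho(k-k')^\ell)$.
\end{proof}

To bound $\cR(F)$ by the norm of $F$ we need a lower bound on $M$. We cannot use one on all of $\fL$, because $f^*$ may vanish on an interval. Subsampling removes this difficulty. Fix an integer $T\geq2$ such that $f^*\geq f^*(0)/2$ on $[-2\pi/T,2\pi/T]$. Call $E\subset\Z$ \emph{sparse} if it is contained in two residue classes modulo $T$.

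\begin{lemma}\label{lem:sparse}
If $E$ is sparse and $b\in\operatorname{span}(\chi_t,\,t\in E)$, then $\|b\|\leq C\|Mb\|$.
\end{lemma}

\begin{proof}
Write $b=\sum_tb_t\chi_t$ and $\tilde b(\lambda)=\sum_tb_t\rme^{-\rmi t\lambda}$. Then
\[
\|b\|^2=\gamma^D\int_{-\pi}^\pi|\tilde b|^2\phi_\chi,\qquad\|Mb\|^2=\frac{\gamma^D}{f^*(0)}\int_{-\pi}^\pi|\tilde b|^2f\;.
\]
On $[-2\pi/T,2\pi/T]$ we have $\phi_\chi\leq Cf$ and $1\leq Cf$. Outside this interval $\phi_\chi$ is bounded. So it suffices to prove that $\int_{-\pi}^\pi|\tilde b|^2\leq C\int_{-2\pi/T}^{2\pi/T}|\tilde b|^2$.

Split $\tilde b=\tilde b_1+\tilde b_2$ according to the two classes. Then $\tilde b_s(\lambda-2\pi/T)=z_s\tilde b_s(\lambda)$, where $z_1\neq z_2$ are $T$th roots of unity. Solving a linear system of size two gives
\[
|\tilde b_1(\lambda)|^2+|\tilde b_2(\lambda)|^2\leq C\big(|\tilde b(\lambda)|^2+|\tilde b(\lambda-2\pi/T)|^2\big)\;.
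\]
The left-hand side has period $2\pi/T$. Integrating over $[0,2\pi/T]$ proves the claim.
\end{proof}

\begin{proposition}\label{pro:bound}
In the setting of Proposition~\ref{pro:chaos}, suppose that $E$ is sparse. Then $\|\cR(F)\|_2\leq C\|F\|_2$, where $C$ depends only on $f$ and $A$.
\end{proposition}

\begin{proof}
By orthogonality of the chaoses, it is enough to show that $\|M_\ell\Sigma_nh_\ell^\circ\|\leq C\|M_\ell h_\ell\|$ with $C$ independent of $\ell$. For $\ell\leq\ell_*$, this follows from \eqref{e:bessel} and from Lemma~\ref{lem:sparse} applied to each factor.

For $\ell>\ell_*$ we have $h_\ell^\circ=h_\ell$, and we work on the first $\ell_*$ factors only. Let
\[
h'=(I^{\otimes\ell_*}\otimes M_{\ell-\ell_*})h_\ell\in\fL^{\otimes\ell_*}\otimes\fH^{\otimes(\ell-\ell_*)}\;.
\]
Since $\ell_*D>1$, this space has a Bessel bound independent of $n$ and $\ell$. Therefore
\[
\|M_\ell\Sigma_nh_\ell\|=\|(M_{\ell_*}\otimes I)\Sigma_nh'\|\leq C\|h'\|\leq C\|(M_{\ell_*}\otimes I)h'\|=C\|M_\ell h_\ell\|\;,
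\]
where the last inequality uses Lemma~\ref{lem:sparse} $\ell_*$ times.
\end{proof}

\begin{corollary}\label{cor:bilinear}
Let $G_1,G_2$ have Hermite ranks at least $q_1,q_2\geq1$. Then
\[
\big\|\cR\big(W_0(G_1)W_0(G_2)\big)\big\|_2\leq C\,\big(B_{q_1}(\gamma)B_{q_2}(\gamma)\big)^{1/2}\,\|G_1\|_4\|G_2\|_4\;.
\]
\end{corollary}

\begin{proof}
Split each of the two sums over $t$ into its $T$ residue classes. The product becomes a sum of $T^2$ functionals of sparse sets. To each of them apply Proposition~\ref{pro:bound}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:L4}. Note that $\|a\|_2=\|\psi_j\|_2$ is bounded.
\end{proof}

\section{The remainder and its asymptotic behavior}\label{s:limit}

\subsection{Operator norms}
Let $h\in\fH^{\otimes\ell}$ with $\ell\geq2$, and let $S$ be a non-empty proper subset of $\{1,\dots,\ell\}$. Let $\|h\|_S$ be the supremum of $|\langle h,y\otimes y'\rangle|$ over unit tensors $y$ and $y'$ placed at the positions $S$ and $S^c$. This is the norm of $h$ viewed as an operator, whereas $\|h\|$ is its Hilbert--Schmidt norm. Put $\|h\|_\op=\max_S\|h\|_S$. Symmetrization does not increase $\|h\|_\op$. For symmetric tensors $h$ and $h'$, the contractions satisfy
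\begin{equation}\label{e:contr}
\|h\otimes_sh'\|\leq\|h\|_\op\|h'\|,\qquad0<s<\ell\;.
\end{equation}

\begin{lemma}\label{lem:op}
Suppose that $h\in\fK\otimes\fK'$ for the splitting $(S,S^c)$, where $\fK$ and $\fK'$ have Bessel bounds $B$ and $B'$. Then
\begin{equation}\label{e:op}
\|\Sigma_nh\|_S\leq(BB'/n)^{1/2}\|h\|_S\;.
\end{equation}
Consequently, for each $\ell\geq2$ there is a sequence $\epsilon_n\to0$ such that $\|\Sigma_nh^\circ\|_\op\leq\epsilon_n\|h\|$ for all $h\in\fL^{\otimes\ell}$. If $\ell D=1$, then $\|\Sigma_n\chi^{\otimes\ell}\|_\op=O(1)$.
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi'$ be the orthogonal projections on $\fK$ and $\fK'$. By duality, $\sum_{k<n}\|\Pi\tau^{-k}y\|^2\leq B\|y\|^2$, and likewise for $\Pi'$. Since
\[
|\langle\tau^kh,y\otimes y'\rangle|\leq\|h\|_S\,\|\Pi\tau^{-k}y\|\,\|\Pi'\tau^{-k}y'\|\;,
\]
the Cauchy--Schwarz inequality gives \eqref{e:op}. For $\ell D>1$, and for the last claim, use Lemma~\ref{lem:bessel} and \eqref{e:BB}. For $\ell D\leq1$, split $h^\circ$ by \eqref{e:tele}. For each piece, one side of the splitting contains a factor $\ker\mu$, so that $BB'\leq CB_1(n)=o(n)$.
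\end{proof}

\begin{lemma}\label{lem:fixed}
Let $h,h'\in\fL^{\otimes\ell}$ be fixed. As $j\to\infty$:
\begin{enumerate}[(a)]
\item $\|(M_\ell-I)\Sigma_nh^\circ\|\to0$ and $\|(M_\ell-I)\Sigma_n\chi^{\otimes\ell}\|^2=o(B_\ell(n))$;
\item $\langle\Sigma_nh^\circ,\Sigma_nh'^\circ\rangle$ has a limit $[h,h']$, which does not depend on the sequence $(n_j)$;
\item if $\ell D=1$, then $\langle\Sigma_nh^\circ,\Sigma_n\chi^{\otimes\ell}\rangle=o((\log n)^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bessel} and density, we may suppose that $h$ and $h'$ are tensor products of step functions. By \eqref{e:tele}, $h^\circ$ is then a finite sum of such products $b_1\otimes\dots\otimes b_\ell$. If $\ell D\leq1$, each of them has a factor with integral zero.

For step functions, $\langle b,\tau^kb'\rangle=O(|k|^{-D})$. The exponent improves to $-1-D$ if $b$ or $b'$ has integral zero. Thus $\langle h^\circ,\tau^kh'^\circ\rangle$ and $\langle h^\circ,\tau^k\chi^{\otimes\ell}\rangle$ are summable in $k$. This proves (b) and (c).

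For (a), we use periodic convolution $\star$ and the identity
\[
\|\Sigma_n(b_1\otimes\dots\otimes b_\ell)\|^2=\int_{-\pi}^\pi\frac1n\Big|\sum_{k<n}\rme^{\rmi k\omega}\Big|^2(\phi_{b_1}\star\dots\star\phi_{b_\ell})(\omega)\,\rmd\omega\;.
\]
A step function satisfies $|\hat b(u)|\leq C/(1+|u|)$, and also $|\hat b(u)|\leq C|u|$ if $\mu(b)=0$. Hence $\phi_b\leq C\phi_\chi$, and $\phi_b\leq C$ if $\mu(b)=0$. The same bounds hold for $Mb$. They hold for $(M-I)b$ with constants that tend to zero, because
\[
\sup_u|\widehat M(u/\gamma)-1|^2(1+|u|)^{-1/2}\to0\;.
\]
Write $M_\ell-I$ as a telescoping sum, each term of which has one factor $M-I$. The squared norm of each term is $o(\|\Sigma_n\chi^{\otimes\ell}\|^2)=o(B_\ell(n))$. If some $b_s$ has integral zero, one factor of the convolution is bounded. The convolution then tends to zero uniformly, and the term is $o(1)$.
\end{proof}

\subsection{A criterion for joint convergence}
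In the rest of this section, an error $o(1)$ between random variables is meant in $L^2$.

\begin{proposition}\label{pro:crit}
Suppose that $R_{i,j}=\sum_{\ell=2}^LI_\ell(f_{\ell,i,j})+o(1)$, where $L$ is fixed, $\|f_{\ell,i,j}\|=O(1)$ and $\|f_{\ell,i,j}\|_\op\to0$. Suppose that $\E[R_{i,j}R_{i',j}]\to\Gamma_{i,i'}$. If $\ell=1/D$ is an integer, suppose also that $\E[R_{i,j}U_{\ell,j}]=o(\eta_{\ell,j})$. Then \eqref{e:joint} holds, with convergence of the second moments.
\end{proposition}

\begin{proof}
By \eqref{e:rep} and Lemma~\ref{lem:fixed}(a),
\begin{equation}\label{e:U}
\frac{U_{\ell,j}}{\eta_{\ell,j}}=o(1)+I_\ell(\Sigma_n\chi^{\otimes\ell})\times\begin{cases}n^{(\ell D-1)/2}&\text{if }\ell D<1,\\(\log n)^{-1/2}&\text{if }\ell D=1.\end{cases}
\end{equation}
If $\ell D=1$, the variance of this variable tends to $2\,\ell!\,\theta^\ell$. By Lemma~\ref{lem:op}, the operator norm of its kernel tends to zero.

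Apply the unitary dilation $b\mapsto n^{1-D/2}b(n\,\cdot)$ to every factor of every kernel. This changes neither the joint law nor any of the norms. For $\ell D<1$, the kernel in \eqref{e:U} becomes $n^{-1}\sum_{k<n}\chi_{k,n}^{\otimes\ell}$. By Lemma~\ref{lem:J}, it converges to the kernel of $Z_\ell$. So these coordinates now converge in $L^2$.

Consider the other multiple integrals, namely the $I_\ell(f_{\ell,i,j})$ and the one with $\ell D=1$. Their orders are at least $2$, and their contractions tend to zero by \eqref{e:contr}. Along subsequences their covariances converge. Adjoin finitely many fixed variables $I_1(b)$, which are orthogonal to them. By (B3), the whole vector has a Gaussian limit, in which the $I_1(b)$ are independent of the rest. Each $Z_\ell$ with $\ell D<1$ is an $L^2$ limit of polynomials in such variables. Hence the Gaussian limit is independent of these $Z_\ell$, and the hypotheses identify its covariance. The second moments converge by (B2).
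\end{proof}

We shall use the product formula in the following form. For symmetric $g\in\fL^{\otimes p}$ and $g'\in\fL^{\otimes p'}$, let $g\otimes^M_sg'$ be the contraction of order $s$ of $g$ and $g'$, taken after applying $M$ to the $s$ contracted factors of each. It lies in $\fL^{\otimes(p+p'-2s)}$, and
\begin{equation}\label{e:prod}
I_p(M_pg)I_{p'}(M_{p'}g')=\sum_{s=0}^{p\wedge p'}s!\binom ps\binom{p'}sI_{p+p'-2s}\big(M_{p+p'-2s}(g\otimes_s^Mg')\big)\;.
\end{equation}

\subsection{The case $q_0D<1$}
Write $q=q_0$. With $J_q$ as in Lemma~\ref{lem:J}, let $g_i=J_q\psi_i/(q!\,L_q(\psi_i))^{1/2}$. For $0\leq s<q$, let $h_{i,s}$ be the symmetrization of $s!\binom qs^2g_i\otimes_sg_i$. In the notation of Lemma~\ref{lem:fixed}(b), set
\begin{equation}\label{e:GammaLM}
\Gamma_{i,i'}=\sum_{s=0}^{q-1}(2q-2s)!\,[h_{i,s},h_{i',s}]\;.
\end{equation}

\begin{proposition}\label{pro:long}
If $q_0D<1$, the hypotheses of Proposition~\ref{pro:crit} hold with this matrix $\Gamma$.
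\end{proposition}

\begin{proof}
Write $G=c_qH_q/q!+G'$. By Lemmas~\ref{lem:L4} and~\ref{lem:J}, $v_0\sim c_q^2\kappa_q/q!\asymp B_q(\gamma)$. By Corollary~\ref{cor:bilinear},
\[
\big\|\cR\big(W_0(G')W_0(2G-G')\big)\big\|_2\leq C\big(B_{q+1}(\gamma)B_q(\gamma)\big)^{1/2}=o(v_0)\;.
\]
Hence removing $G'$ changes $R_{i,j}$ by $o(1)$, and we may take $G=H_q$.

By Lemma~\ref{lem:J}, we then have $W_{i,j,0}/\sigma_{i,j}=I_q(M_qg_{i,j})$ with $g_{i,j}\to g_i$ in $\fL^{\otimes q}$. Since $M$ tends strongly to the identity, $g_{i,j}\otimes_s^Mg_{i,j}\to g_i\otimes_sg_i$. Combining \eqref{e:prod}, \eqref{e:chaos}, \eqref{e:bessel} and Lemma~\ref{lem:fixed}(a), we obtain
\[
R_{i,j}=\sum_{s=0}^{q-1}I_{2q-2s}(\Sigma_nh_{i,s}^\circ)+o(1)\;.
\]
The hypotheses now follow from \eqref{e:bessel}, Lemma~\ref{lem:op}, Lemma~\ref{lem:fixed}(b),(c) and \eqref{e:U}.
\end{proof}

\subsection{The case $q_0D\geq1$}
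Here $q_0\geq2$, and $v_0\asymp B_{q_0}(\gamma)$ by Lemma~\ref{lem:cov}.

\begin{proposition}\label{pro:short}
If $q_0D\geq1$ and $G$ is a polynomial, the hypotheses of Proposition~\ref{pro:crit} hold with $\Gamma$ given by \eqref{e:Gamma}.
\end{proposition}

\begin{proof}
We have $W_{i,j,0}/\sigma_{i,j}=\sum_{p\geq q_0}I_p(M_pg_{i,p})$, where the sum is finite and
\[
g_{i,p}=\frac{c_p}{p!\,\sigma_{i,j}}\sum_ta_{i,j}(t)(\vartheta\chi_t)^{\otimes p}\;.
\]

\emph{Step 1: $\|g_{i,p}\|=O(1)$ and $\|g_{i,p}\|_\op\to0$.}
By Schur's test, the Gram matrix of the tensors $(\vartheta\chi_t)^{\otimes s}$, $|t|\leq A\gamma$, has norm at most $CB_s(\gamma)$. This gives $\|g_{i,p}\|\leq C\|a\|_2$. Arguing as for \eqref{e:op}, it also gives
\[
\|g_{i,p}\|_S\leq C\|a\|_\infty\big(B_{|S|}(\gamma)B_{p-|S|}(\gamma)/v_0\big)^{1/2}\;.
\]
If $\|a\|_\infty\leq C\gamma^{-1/2}$, this tends to zero by \eqref{e:BB}. For $pD=1$ we use here that $v_0\to\infty$. In general, the $\psi_{i,j}$ converge in $L^2$. So for any $\epsilon>0$ we can truncate and write $a=a'+a''$, with $\|a'\|_\infty\leq C_\epsilon\gamma^{-1/2}$ and $\|a''\|_2\leq\epsilon$. The part $a''$ contributes at most $C\epsilon$ to the operator norm.

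\emph{Step 2: only the tensor products remain.}
By Step 1 and \eqref{e:contr}, every kernel in \eqref{e:prod} with $s\geq1$ and $p+p'>2s$ tends to zero. By \eqref{e:chaos} and \eqref{e:bessel},
\begin{equation}\label{e:top}
R_{i,j}=\sum_{p,p'}I_{p+p'}\big(M_{p+p'}\Sigma_n(g_{i,p}\otimes g_{i,p'})\big)+o(1)\;.
\end{equation}
All the orders exceed $1/D$. So these integrals are orthogonal to the $U_{\ell,j}$, their kernels are bounded by \eqref{e:bessel}, and their operator norms tend to zero by Lemma~\ref{lem:op}.

\emph{Step 3: the covariance.}
Take one term of \eqref{e:top} for the index $i$, with kernel $g\otimes g'$ of order $\ell=p+p'$. Take one term of the same order for the index $i'$, with kernel $\bar g\otimes\bar g'$. By (B1), their covariance is the sum over all permutations $\pi$ of the $\ell$ positions of
\begin{equation}\label{e:pi}
\big\langle M_\ell\Sigma_n(g\otimes g'),\,M_\ell\Sigma_nh_\pi\big\rangle,\qquad h_\pi=\pi(\bar g\otimes\bar g')\;.
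\end{equation}
Let $S=\{1,\dots,p\}$. Call $\pi$ regular if, in $h_\pi$, one of $\bar g,\bar g'$ occupies exactly the positions $S$. Summed over all pairs of terms, the regular permutations contribute
\[
2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\frac{\Cov(W_{i,j,0},W_{i',j,k})^2}{\sigma_{i,j}^2\sigma_{i',j}^2}\;.
\]
By Lemma~\ref{lem:cov}, this tends to $\Gamma_{i,i'}$.

Now let $\pi$ be irregular. Then $\bar g$ or $\bar g'$ has positions in both $S$ and $S^c$. The norm of a tensor product of operators is the product of their norms, so $\|h_\pi\|_S\to0$ by Step 1. Write $h_\pi=h_1+h_2$, where
\[
h_1=\big((I-P_p)\otimes(I-P_{p'})\big)h_\pi\;.
\]
The projections $P_p$ and $P_{p'}$ have rank one. So $h_2$ has rank at most two as an operator, and $\|h_2\|\leq C\|h_\pi\|_S\to0$. By \eqref{e:bessel}, its contribution to \eqref{e:pi} tends to zero.

Next, $h_1\in\ker\mu_p\otimes\ker\mu_{p'}$. Lemma~\ref{lem:bessel} and \eqref{e:op} give $\|\Sigma_nh_1\|_S\leq Cn^{-1/2}\|h_\pi\|_S$. The contribution of $h_1$ to \eqref{e:pi} is therefore at most
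\[
n^{-1/2}\sum_{k<n}\big|\big\langle\tau^kM_p^2g\otimes\tau^kM_{p'}^2g',\,\Sigma_nh_1\big\rangle\big|\leq Cn^{1/2}\|\Sigma_nh_1\|_S\leq C\|h_\pi\|_S\to0\;.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q_0D<1$, apply Propositions~\ref{pro:crit} and~\ref{pro:long}. If $q_0=1$ and $\int\psi_i=0$, then $h_{i,0}^\circ=h_{i,0}=\psi_i\otimes\psi_i/\|\psi_i\|^2$. In that case \eqref{e:GammaLM} takes the stated form by monotone convergence.

Let $q_0D\geq1$. Polynomials are dense in $L^4$ of the Gaussian measure, and each coefficient $c_p$ is continuous on that space. So for small $\epsilon>0$ there is a polynomial $G^\epsilon$ of rank $q_0$ with $\|G-G^\epsilon\|_4\leq\epsilon$. By Corollary~\ref{cor:bilinear} and Lemma~\ref{lem:L4},
\[
\big\|\cR(W_0(G)^2)-\cR(W_0(G^\epsilon)^2)\big\|_2+\big|\E[W_0(G)^2]-\E[W_0(G^\epsilon)^2]\big|\leq C\epsilon B_{q_0}(\gamma)\;,
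\]
with $C$ independent of $\epsilon$. Since $v_0\asymp B_{q_0}(\gamma)$, the remainders $R_{i,j}$ of $G$ and of $G^\epsilon$ differ by at most $C\epsilon$ in $L^2$. The theorem holds for $G^\epsilon$ by Propositions~\ref{pro:crit} and~\ref{pro:short}, with a limit that does not depend on $\epsilon$. Letting $\epsilon\to0$ proves it for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Relation \eqref{e:kappa} is contained in Lemmas~\ref{lem:J} and~\ref{lem:cov}. Let $\Phi(x)=\E[G(X_0+x)]=\sum_qc_qx^q/q!$. The Hermite coefficients of $G(\cdot+x)$ are the $\Phi^{(p)}(x)$, so that
\[
\Cov\big(G(X_0+x),G(X_t+x)\big)=\sum_{p\geq1}\Phi^{(p)}(x)^2\,r(t)^p/p!\;.
\]
For any $\epsilon>0$ we have $|c_{p+k}|^2\leq\|G\|_2^2\,(p+k)!\leq\|G\|_2^2\,p!\,k!\,(1+\epsilon)^p(1+1/\epsilon)^k$. Hence $|\Phi^{(p)}(x)|^2/p!\leq C_\epsilon(1+\epsilon)^p$ for complex $x$ with $|x|\leq1$.

For $t\neq0$ we have $|r(t)|\leq\bar r<1$, so we may differentiate term by term. This gives $C_\ell(t)=\sum_{p\geq1}b_{\ell,p}r(t)^p/p!$. By Cauchy's estimates, the general term of the series in \eqref{e:coef} is $O(|r(t)|^{\ell_*})$. It is summable by Lemma~\ref{lem:L4}. Finally, \eqref{e:vanish} gives
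\[
v_{\ell,j}=\sum_tC_\ell(t)\sum_sa_j(s)a_j(s+t)=\sum_tC_\ell(t)\int\psi_j(x)\psi_j(x+t/\gamma_j)\,\rmd x\;.
\]
The integrals are uniformly bounded, and each tends to $\|\psi\|_2^2$. Separate the terms $p\leq1/D$ and apply dominated convergence to the rest.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:all} and~\ref{cor:herm}]
The convergence in Corollary~\ref{cor:all} follows from Theorem~\ref{thm:main}. The variables $\cN$ and $Z_\ell$ are uncorrelated, so the limit can be degenerate only if $\alpha_0=1$ and $\Gamma=0$. If $q_0=1$ or $q_0D\geq1$, then $\Gamma\geq2$. Otherwise $2\leq q_0<1/D$, and the first non-zero $b_{2,p}$ is $b_{2,q_0-1}=2c_{q_0}^2$. Then $\lambda_{2,j}\eta_{2,j}\asymp n_j^{-D}$ with $D<1/2$, so $\alpha_0=0$. The order of the variance follows by taking subsequences.

We claim that, for $q\geq2$ and $3\leq\ell\leq1/D$,
\begin{equation}\label{e:negl}
\eta_\ell=o(\kappa_{q-1}\eta_2),\qquad\text{and}\qquad\kappa_p\eta_\ell=o(\kappa_{q-1}\eta_2)\ \text{ if }2p+\ell\geq2q\;.
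\end{equation}
Indeed, $\eta_\ell=\gamma^{-\ell D/2}o(n^{-D})$, and $\kappa_{q-1}$ is at least of order $\max(1,\gamma^{1-(q-1)D})$. If $pD<1$, then $\kappa_p\eta_\ell=o(\gamma^{1-qD}n^{-D})$. If $pD\geq1$, then $\kappa_p\eta_\ell=O(\eta_\ell\log\gamma)=o(\eta_2)$. This proves \eqref{e:negl}.

Let $(q_*-1)D\leq1$ and $\ell\geq3$. Suppose first that $c_1=0$ or $\ell<q_*-1$. Then $b_{\ell,p}\neq0$ forces $2p+\ell\geq2q_*$, and the first non-zero $b_{2,p}$ is $b_{2,q_*-1}=2c_{q_*}^2$. By \eqref{e:coef} and \eqref{e:negl}, $v_\ell\eta_\ell=o(v_2\eta_2)$. Suppose now that $c_1\neq0$ and $\ell>q_*-1$. Then $v_\ell=O(\kappa_1)$ and $v_{q_*-1}\sim2c_1c_{q_*}\kappa_1$, so $v_\ell\eta_\ell=o(|v_{q_*-1}|\eta_{q_*-1})$. In both cases $\alpha_\ell=0$.

For $G=H_q$, the formula $v_\ell=\sum_{p\geq1}b_{\ell,p}\kappa_p/p!$ is exact, and $b_{\ell,p}=0$ unless $2p+\ell=2q$. Thus $\lambda_1=0$ and $\lambda_2=q\kappa_{q-1}/\kappa_q$. The terms $\ell\geq3$ are negligible by \eqref{e:negl}, and the table follows from \eqref{e:kappa}.
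\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We use the device of \cite{RT,CRTT14}. The filters $a_{(u,\nu),j}(t)=a_{j-u}(t-2^{j-u}\nu)$ satisfy Assumptions A with limits $\psi_{(u,\nu)}$. Up to a constant factor, their coefficients are the $W_{j-u,2^uk+\nu}$. By stationarity, $\lambda_{\ell,(u,\nu),j}=\lambda_{\ell,j-u}$.

We have $n_{j-u}=2^un_j+O(1)$, and $\|W_{j,0}\|_4=O(\sigma_j)$ by Lemma~\ref{lem:L4}. So $\widehat\sigma_{j-u}^2/\sigma_{j-u}^2$ differs by $O(n_j^{-1})$ in $L^2$ from the average over $\nu$ of $S_{(u,\nu),j}/\sigma_{(u,\nu),j}^2$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
(a) By Lemmas~\ref{lem:L4}--\ref{lem:cov}, $\sigma_j^2/\sigma_{j-1}^2\to2^{2d_0}$, and hence $d_{0,j}\to d_0$. Since $b_{\ell,p}\neq0$ forces $2p+\ell\geq2q_0$, Theorem~\ref{thm:coef} gives $\lambda_{\ell,j}\eta_{\ell,j}=O(n_j^{-D/2})$. So the left-hand side $\varepsilon_u$ of \eqref{e:multi} tends to zero in probability. Using $\sum_uw_u=0$ twice,
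\[
\widehat d_0-d_{0,j}=\sum_uw_u\log\Big(1+\frac{\varepsilon_u-\varepsilon_0}{1+\varepsilon_0}\Big)=\sum_uw_u\varepsilon_u+o_P\big(\max_u|\varepsilon_u-\varepsilon_0|\big)\;.
\]
By \eqref{e:multi}, the maximum is $O_P(n_j^{-1/2}+\Delta_j)$.

(b) Since $b_{0,p}=c_p^2$, Theorem~\ref{thm:coef} gives
\[
v_\ell-\frac{b_{\ell,1}}{c_1^2}v_0=\sum_{2\leq p\leq1/D}\Big(b_{\ell,p}-\frac{b_{\ell,1}c_p^2}{c_1^2}\Big)\frac{\kappa_p}{p!}+O(1)\;.
\]
The coefficient of $\kappa_p$ vanishes unless $2p+\ell\geq2q_*$. Multiply by $\eta_\ell/v_0$, which is $O(\gamma^{-2d-\ell D/2}n^{-D/2})$. The terms with $pD<1$ give $O(\gamma^{-(q_*-1)D}n^{-D/2})$, and the others give $O(\gamma^{-2d}n^{-D/2})$. The constant $b_{\ell,1}/c_1^2$ is the same at all scales, so
\[
n^{1/2}\Delta_j=O(n^d\gamma^{-\zeta})\to0\;.
\]
As $|\sum_uw_u\lambda_{\ell,j-u}|\,\eta_{\ell,j}\leq C\Delta_j$, the claim follows from (a) and Theorem~\ref{thm:multi}.
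\end{proof}

\appendix

\section{Technical lemmas}\label{s:tech}

\begin{lemma}\label{lem:L4}
We have $\sum_t|r(t)|^{\ell_*}<\infty$. If $G$ has rank at least $q\geq1$ and $a$ is supported in $[-A\gamma,A\gamma)$, then
\[
\Big\|\sum_ta(t)G(X_t)\Big\|_4^2\leq CB_q(\gamma)\,\|a\|_2^2\,\|G\|_4^2\;.
\]
\end{lemma}

\begin{proof}
The exponent conjugate to $\ell_*$ is at most $2$ and less than $1/(2d)$. The first claim thus follows from the Hausdorff--Young inequality.

For $q\leq p<\ell_*$, property (B2), the representation \eqref{e:rep} and the boundedness of $M$ give
\[
\Big\|\sum_ta(t)H_p(X_t)\Big\|_4^2\leq C\sum_{s,t}|a(s)a(t)|\rho(s-t)^p\leq CB_q(\gamma)\|a\|_2^2\;.
\]
Removing these terms multiplies $\|G\|_4$ by at most a constant. So we may assume that $G$ has rank at least $\ell_*$. We then argue as in \cite{NN}. Let $y_t=\vartheta M\chi_t$, and take $\varphi$ from (B4) with $L=\ell_*$. The sum equals $\delta^{\ell_*}(\Upsilon)$, where $\Upsilon=\sum_ta(t)\varphi(X_t)y_t^{\otimes\ell_*}$. For $0\leq k\leq\ell_*$,
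\[
\|\nabla^k\Upsilon\|^2=\sum_{s,t}a(s)a(t)\varphi^{(k)}(X_s)\varphi^{(k)}(X_t)\,r(s-t)^{\ell_*+k}\leq C\sum_ta(t)^2\varphi^{(k)}(X_t)^2\;.
\]
The $L^2$ norm of the right-hand side is at most $C\|a\|_2^2\|G\|_4^2$, and (B4) concludes the proof.
\end{proof}

\begin{lemma}\label{lem:J}
Let $qD<1$. For $\phi\in L^2(-A,A)$, put $J_{q,\gamma}\phi=\int\phi(x)\chi_{\lfloor\gamma x\rfloor,\gamma}^{\otimes q}\,\rmd x\in\fL^{\otimes q}$. The operators $J_{q,\gamma}$ are uniformly bounded, and they converge strongly to an operator $J_q$ as $\gamma\to\infty$. We have $I_q(J_q\chi)=Z_q$, and $\|J_q\phi\|^2=L_q(\phi)>0$ for $\phi\neq0$. Moreover \eqref{e:kappa} holds for $p=q$.
\end{lemma}

\begin{proof}
The inner product $\langle\chi_{\lfloor\gamma x\rfloor,\gamma},\chi_{\lfloor\gamma'y\rfloor,\gamma'}\rangle$ is the average of $\theta|x'-y'|^{-D}$ over two intervals which contain $x$ and $y$. For $x\neq y$ it tends to $\theta|x-y|^{-D}$ as $\gamma,\gamma'\to\infty$. It is at most $C|x-y|^{-D}$, because the average of $|\cdot|^{-D}$ over an interval containing $z$ is at most $C|z|^{-D}$.

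The kernel $|x-y|^{-qD}$ defines a bounded operator on $L^2(-A,A)$. This gives the uniform bound. By dominated convergence, $\langle J_{q,\gamma}\phi,J_{q,\gamma'}\phi\rangle\to L_q(\phi)$. Hence $J_{q,\gamma}\phi$ is a Cauchy sequence. The Fourier transform of its limit is $\hat\phi(u_1+\dots+u_q)$, which identifies $Z_q$ and shows that $L_q(\phi)>0$. Finally, $\sum_ta_j(t)\chi_t^{\otimes q}=\gamma^{1/2}J_{q,\gamma}\psi_j$, so that
\[
\kappa_{q,j}=\vartheta^{2q}\gamma\,\|M_qJ_{q,\gamma}\psi_j\|^2\sim f^*(0)^q\gamma^{1-qD}L_q(\psi)\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cov}
Let $K=0$, and let $G$ have rank $q$ with $qD\geq1$. If $qD=1$, put $s_j^2=2(\theta f^*(0))^q(c_q^2/q!)\log\gamma_j$. If $qD>1$, put $s_j^2=\sum_t\Cov(G(X_0),G(X_t))$. Then $s_j^2\asymp B_q(\gamma_j)$. With $\varrho_{i,i'}$ as in \eqref{e:Gamma},
\[
\sum_{k\in\Z}\big|s_j^{-2}\Cov(W_{i,j,0},W_{i',j,k})-\varrho_{i,i'}(k)\big|^2\to0\;.
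\]
\end{lemma}

\begin{proof}
The spectral density of $G(X_t)$ is $f_G=\sum_pc_p^2f^{\star p}/p!$. By Lemma~\ref{lem:L4}, the terms with $pD>1$ are continuous and their sum converges uniformly. If $qD>1$, then $s_j^2=2\pi f_G(0)$. This is positive, since $f$ is bounded below near the origin.

Let $qD=1$. From $\rho(t)^q=\theta^q/|t|+O(|t|^{-3})$ we get $2\pi\phi_\chi^{\star q}(\lambda)=2\theta^q\log(1/|\lambda|)+O(1)$. For every $\epsilon>0$,
\[
f\leq(1+\epsilon)f^*(0)\phi_\chi+C_\epsilon,\qquad f^*(0)\phi_\chi\leq(1+\epsilon)f+C_\epsilon\;.
\]
The convolution of a bounded and an integrable function is bounded. It follows that $f^{\star q}(\lambda)\leq C(1+\log(\pi/|\lambda|))$, and that $2\pi f^{\star q}(\lambda)\sim2(\theta f^*(0))^q\log(1/|\lambda|)$ as $\lambda\to0$.

In both cases, therefore, the function
\[
w_j(u)=\1_{|u|\leq\pi\gamma}\,\frac{2\pi f_G(u/\gamma)}{s_j^2\,|\hat\chi(u/\gamma)|^2}
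\]
tends to $1$ for $u\neq0$ and is bounded by $C(1+\log_+(1/|u|))$. Since $\hat\psi_{i,j}(u)=\gamma^{-1/2}\tilde a_{i,j}(u/\gamma)\hat\chi(u/\gamma)$,
\[
s_j^{-2}\Cov(W_{i,j,0},W_{i',j,k})=\frac1{2\pi}\int\hat\psi_{i,j}(u)\overline{\hat\psi_{i',j}(u)}\,w_j(u)\,\rme^{\rmi ku}\,\rmd u\;.
\]
By Parseval's identity, it suffices to show that the $2\pi$-periodization of $\hat\psi_{i,j}\overline{\hat\psi_{i',j}}w_j$ converges in $L^2(-\pi,\pi)$ to that of $\hat\psi_i\overline{\hat\psi_{i'}}$. For $\phi\in L^2(-A,A)$, the periodization of $|\hat\phi|^2$ is a trigonometric polynomial bounded by $(4A+1)\|\phi\|_2^2$. By the Cauchy--Schwarz inequality, we may thus replace $\psi_{i,j}$ and $\psi_{i',j}$ by their limits. Dominated convergence then removes $w_j$.
\end{proof}

\section{Integral representations}\label{s:wiener}

The isonormal process on $\fH$ is $I_1(b)=\int\hat b(-u)|u|^{-d}\rmd\widehat W(u)$, and $I_\ell$ is the associated multiple integral. We use the following known facts. For (B1)--(B3), see \cite{NP}.

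\begin{enumerate}[(B1)]
\item Integrals of different orders are orthogonal, and $\E[I_\ell(h)I_\ell(h')]=\sum_\pi\langle h,\pi h'\rangle$, where $\pi$ runs over the permutations of the $\ell$ factors. Also $\wick{I_1(y)^\ell}=I_\ell(y^{\otimes\ell})$. For symmetric $g$ and $g'$,
\[
I_p(g)I_{p'}(g')=\sum_{s=0}^{p\wedge p'}s!\binom ps\binom{p'}sI_{p+p'-2s}(g\otimes_sg')\;.
\]
\item (Hypercontractivity.) $\|I_\ell(h)\|_4\leq3^{\ell/2}\|I_\ell(h)\|_2$. For $t\neq0$ and $p>1$, we have $\|\E[G(X_t)\mid X_0]\|_{p'}\leq\|G\|_p$ whenever $r(t)^2(p'-1)\leq p-1$.
\item (Nualart--Peccati \cite{NuP}, Peccati--Tudor \cite{PT}.) Consider a sequence of vectors of multiple integrals of fixed orders, with symmetric kernels. Suppose that the covariance matrices converge, and that each kernel $h$ of order $\ell$ satisfies $\|h\otimes_sh\|\to0$ for $0<s<\ell$. Then the vectors converge in law to a centered Gaussian vector with the limiting covariance.
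\item (Nourdin--Nualart \cite[Section~2]{NN}.) Let $\nabla$ be the Malliavin derivative and $\delta^L$ the $L$-fold divergence. By Meyer's inequalities,
\[
\|\delta^L(\Upsilon)\|_4\leq C\sum_{k=0}^L\big(\E\|\nabla^k\Upsilon\|^4\big)^{1/4}\;.
\]
Let $G$ have rank at least $L$ and $\|G\|_4<\infty$, and put $\varphi=\sum_{q\geq L}c_qH_{q-L}/q!$. Then $G(I_1(y))=\delta^L\big(\varphi(I_1(y))y^{\otimes L}\big)$ for $\|y\|=1$, and $\|\varphi^{(k)}\|_4<\infty$ for $0\leq k\leq L$. The map $G\mapsto\varphi^{(k)}$ is continuous in $L^2$, so the closed graph theorem gives $\|\varphi^{(k)}\|_4\leq C\|G\|_4$.
\end{enumerate}

\end{document}
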